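# Convergent time domain solution of the Regge–Wheeler–Zerilli equation for radial fall, and the high frequency limit of its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inhomogeneous Regge–Wheeler–Zerilli (RWZ) equation is solved for a test mass falling radially from infinity into a Schwarzschild black hole, for every multipole $l\ge2$ and every specific energy $E\ge1$. On each side of the world line the retarded solution is a Frobenius series at the horizon in the Kruskal coordinate $U$, with coefficients given by a recurrence and by quadratures. We prove that, after a change of variable, it converges at every point of the exterior and of the interior. The radius of the untransformed series is also determined; it is set by the arrival of the particle at $r=0$. The same event fixes the high frequency spectrum of each multipole, which is asymptotic to $(M\omega)^{-3/2}e^{-8\pi M\omega}$ times a closed form constant independent of $E$.

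*Keywords: Partial differential equations (35Q75), Equations of motion (83C10), Black holes (83C57)*

## 1 Introduction

The perturbations of a Schwarzschild black hole obey the wave equations of Regge and Wheeler [1] and Zerilli [2], which Moncrief [3] put in gauge invariant form. Davis, Ruffini, Press and Price [4] computed numerically the radiation from a radially falling mass. Spallicci [5] argued that the study of radiation reaction calls for an analytic solution in time domain. He gave separable Frobenius solutions of the homogeneous equation near the horizon, and left the equation with source as the next step.

At fixed frequency, homogeneous solutions are known on the whole exterior [6, 7, 8]. In time domain, the field of the falling particle has been obtained numerically [9, 10] and, for the early fall, in post-Newtonian form [11]. The Green function has recently been split into quasinormal modes, branch cuts and Matsubara modes, with different expansions in different regions [12, 13], and this has been applied numerically to plunges [14]. Expansions near the horizon for a plunging particle are discussed in [15, 16].

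Two recent works are closest to ours. Arnaudo and Withers [17] traced the limits of convergence of the mode sums for the Green function to null rays reflected at $r=0$. Kuntz [18] found that the quasinormal sum for a plunging particle converges only after a time set by its arrival at the singularity. The relevance of that event is therefore known. As for the spectrum, its exponential cut-off has been fitted to $\exp(a_l+b_l\omega+c_l\ln\omega)$ [19] and modelled by the reflectivity of the black hole [20].

In this paper we prove three results, which to our knowledge are new.

* **(I)** The retarded field of the particle is given by one series on each side of the world line. The series converge at all times and all finite radii $r>0$ (Sect. 3.5).
* **(II)** The underlying Frobenius series has an exactly known radius of convergence (Sect. 3.6).
* **(III)** The high frequency limit of the spectrum, including its constant, has the closed form (31).

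Throughout, $l$ is fixed. The sum over multipoles and the regularised self-force are left for future work.

## 2 The equation

We set $2M=1$, $f=1-1/r$, $x=r+\ln(r-1)$, $\lambda=(l-1)(l+2)/2$ and $D=\lambda r+3/2$. The polar perturbations obey

$$
\mathcal L\Psi\equiv\Psi_{xx}-\Psi_{tt}-\mathcal V\,\Psi=S, \tag{1}
$$

$$
\mathcal V=\frac{fN}{r^3D^2},\qquad N=2\lambda^2(\lambda+1)r^3+3\lambda^2r^2+\tfrac92\lambda r+\tfrac94 . \tag{2}
$$

The particle has mass $m$ and follows the geodesic $dt/d\tau=E/f$, $dr/d\tau=-w$, where $w=(E^2-f)^{1/2}$. The case of [5] is $E=1$. We take the source from eq. (2.8) of Lousto and Price [9]. Applied to a test function $\varphi$, it reads

$$
\langle S,\varphi\rangle\equiv\iint S\varphi\,dt\,dx=2K\int(a\varphi-b\varphi_x)\,d\tau , \tag{3}
$$

where $k=4m\sqrt{(2l+1)\pi}$, $K=k/[2(\lambda+1)]$ and

$$
a=-\frac{\lambda+1-1/(2r)}{D}+\frac{6E^2-3-2\lambda}{2D^2},\qquad b=\frac rD . \tag{4}
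$$

Thus $S=\beta_0\,\delta(x-x_p)+\beta_1\,\delta'(x-x_p)$, with $\beta_0=2Kaf/E$ and $\beta_1=2Kbf/E$ evaluated at the particle's position $x_p(t)$. Let $J_0,J_1$ be the jumps of $\Psi,\Psi_x$ across the world line, and let a dot denote $d/dt$. Matching the singular terms of (1) gives

$$
(1-\dot x_p^2)J_0=\beta_1,\qquad (1-\dot x_p^2)J_1=\beta_0-2\dot x_p\dot J_0-\ddot x_pJ_0 . \tag{5}
$$

Since $\dot x_p=-w/E$ and $\ddot x_p=-f/(2r^2E^2)$, these become the known jump conditions (cf. [10])

$$
J_0=2KEb,\qquad J_1=2KEb_x-kE/D . \tag{6}
$$

Direct differentiation also gives

$$
\mathcal Lb=-2\lambda(\lambda+1)f/D^2 . \tag{7}
$$

We now pass to $u=t-x$, $v=t+x$ and $U=-e^{-u/2}$, $V=e^{v/2}$. Then $UV=(1-r)e^r$, $\partial_x=\frac12(U\partial_U+V\partial_V)$ and

$$
\mathcal L=UV\,L,\qquad L=\partial_U\partial_V+q(UV),\qquad q=\frac{e^{-r}N}{r^4D^2}. \tag{8}
$$

In this form (1) and (3) are regular at the horizon $U=0$. They hold on the whole region $V>0$, $UV<1$. Along the world line,

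$$
\frac{dV_p}{d\tau}=\frac{V_p}{2(E+w)},\qquad \frac{dU_p}{d\tau}=-\frac{U_p}{2(E-w)}=\frac{re^r(E+w)}{2V_p}. \tag{9}
$$

We choose the origin of time so that **the particle reaches $r=0$ at $U=V=1$**. It crosses the horizon at some $V=V_c<1$.

The radius is given exactly by the principal branch of the Lambert function:

$$
r=1+W_0(-UV/e)=1-\sum_{n\ge1}\frac{n^{n-1}}{n!}\Big(\frac{UV}{e}\Big)^n . \tag{10}
$$

The function $W_0$ is holomorphic off $(-\infty,-1/e]$, its real part exceeds $-1$, and its imaginary part has the sign of that of its argument [21]. Hence $\operatorname{Re}r>0$, and $q$ is holomorphic off $[1,\infty)$. Its Taylor coefficients $q_j$ follow from (8) and (10).

## 3 The analytic solution

### 3.1 The Frobenius recurrence

Let $\Omega_\rho=\mathbb C\setminus[\rho,\infty)$, and let $V$ and $V_1$ lie in $[0,1/\rho]$. Prescribe $\Psi(0,V)=h(V)$ and $\Psi(U,V_1)=g(U)$, with $h$ continuous, $g$ holomorphic on $\Omega_\rho$ and $g(0)=h(V_1)$. This characteristic problem for $L\Psi=0$ is equivalent to

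$$
\Psi=h(V)+g(U)-g(0)-\int_0^U\!dU'\!\int_{V_1}^V\!dV'\,q(U'V')\,\Psi(U',V'). \tag{11}
$$

For $U\in\Omega_\rho$ and $U'$ on the segment from $0$ to $U$, the product $U'V'$ avoids $[1,\infty)$. On compact sets the $n$-th term of the Picard series is therefore bounded by $C^{n+1}/(n!)^2$. So the solution exists, is unique, depends continuously on the data, and is holomorphic for $U\in\Omega_\rho$. The same iteration works on any real rectangle in $UV<1$, and on any product of convex complex domains where the coefficient and the data are holomorphic [22].

Substituting $\Psi=\sum c_n(V)U^n$ gives $c_0=h$ and

$$
c_{n+1}(V)=c_{n+1}(V_1)-\frac1{n+1}\int_{V_1}^V\sum_{j=0}^nq_jV'^j\,c_{n-j}(V')\,dV' . \tag{12}
$$

The choice $h=V^{-2i\omega}$, $c_n\propto V^{n-2i\omega}$ reproduces a separable solution of the kind found in [5]. Here $h$ is arbitrary.

The unit disc is mapped conformally onto $\Omega_\rho$ by

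$$
U=\frac{4\rho z}{(1+z)^2},\qquad z=\frac{1-\sqrt{1-U/\rho}}{1+\sqrt{1-U/\rho}} . \tag{13}
$$

Therefore, for all $U\in\Omega_\rho$,

$$
\Psi=\sum_{n\ge0}a_nz^n,\qquad a_0=c_0,\qquad a_n=\sum_{j=1}^n(-1)^{n-j}\binom{n+j-1}{n-j}(4\rho)^jc_j . \tag{14}
$$

A first application is to the Riemann function $R(U,V;U',V')$. It solves $LR=0$ in each pair of arguments and equals 1 when $U=U'$ or $V=V'$. On the horizon, (12) gives $R(0,V;U',V')=\sum P_nU'^n$, with the polynomials

$$
P_0=1,\qquad P_{n+1}(V',V)=\frac1{n+1}\int_{V'}^V\sum_{j=0}^nq_js^jP_{n-j}(s,V)\,ds . \tag{15}
$$

Transformed by (14) with $\rho=1/\max(V,V')$, this series converges for all $U'<\rho$.

### 3.2 The source term

Let $\chi$ be smooth, equal to 0 below $-2$ and to 1 above $-1$. We multiply the source by $\chi(t/T)$, and later let $T\to\infty$.

The retarded Green function of $L$ is $\theta(U-U')\theta(V-V')R$, and $S\,dt\,dx=-2L\Psi\,dU\,dV$. The retarded solution is therefore $\Psi_T=-\frac12\langle\chi S,\theta\theta R\rangle$. Let $\tau_U$ and $\tau_V$ be the proper times at which $U_p=U$ and $V_p=V$. By (3) and (9), $\Psi_T$ equals

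$$
\Psi_T^+=-K\int_{-\infty}^{\tau_U}\chi\,(aR-bR_{x'})\,d\tau+K\chi b\,(E-w)\big|_{\tau_U} \tag{16}
$$

on the outer side of the world line, and

$$
\Psi_T^-=-K\int_{-\infty}^{\tau_V}\chi\,(aR-bR_{x'})\,d\tau-K\chi b\,(E+w)\big|_{\tau_V} \tag{17}
$$

on the inner side. The primed arguments of $R$ run along the world line.

These expressions make sense beyond the particle. Eq. (16) is defined for $U<\rho^+$, and (17) for $V<1$, $U<\rho^-$, where

$$
\rho^+=\min(1,1/V),\qquad \rho^-=1/V .
$$

Both solve $L\Psi=0$ on these domains. Indeed, at $U'=U$ one has $R_V=0$ and $R_{x'V}=Uq/2$. The endpoint term produced by applying $L$ to the integral in (16) is then $-qK\chi b(E-w)$, which cancels $L$ applied to the last term. The same holds for (17), with $U$ and $V$ exchanged.

For given $U<1$ and $0<V<1$, the difference $\Psi_T^+-\Psi_T^-$ is independent of $T$ once $T$ is large. It is the real analytic function

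$$
J=-K\int_{\tau_V}^{\tau_U}(aR-bR_{x'})\,d\tau+Kb(E-w)\big|_{\tau_U}+Kb(E+w)\big|_{\tau_V}. \tag{18}
$$

### 3.3 The fall from infinity

Let $T'>T$ be large and put $\vartheta=\chi(t/T')-\chi(t/T)$. The difference $\Delta=\Psi_{T'}-\Psi_T$ has source $\vartheta S$, supported in $t\le-T$. Its jumps $J_0,J_1$ follow from (5) with $\beta_i$ replaced by $\vartheta\beta_i$.

At early times $|t|$ is comparable to $r/w$, and $C^{-1}|t|^{2/3}\le x_p\le C|t|$. Hence the $j$-th time derivatives of $J_0$ and $x_pJ_1$ are $O(|t|^{-j})$, uniformly in $T$ and $T'$.

Let $\eta(x)$ be smooth, equal to 0 for $x\le1$ and to 1 for $x\ge2$. Define

$$
A=\frac1{2l+1}\times\begin{cases}[(l+1)J_0-x_pJ_1]\,(x_p/x)^l, & x>x_p,\\[2pt] -[\,lJ_0+x_pJ_1]\,\eta(x)\,(x/x_p)^{l+1}, & x<x_p .\end{cases} \tag{19}
$$

This function is bounded and has exactly the jumps $J_0,J_1$. So $\mathcal F=\vartheta S-\mathcal LA$ contains no delta functions, and it is supported in $x\ge1$, $t\le-T$. Since $\mathcal V=l(l+1)/x^2+O(x^{-3}\ln x)$,

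$$
\|\mathcal F(t)\|_{L^2}\le C\big(t^{-2}x_p^{1/2}+x_p^{-5/2}\ln x_p+x_p^{-l-1}\big)\le C|t|^{-3/2}. \tag{20}
$$

The three terms come from the time derivatives, the potential and $\eta$.

The remainder $\Xi=\Delta-A$ solves $\mathcal L\Xi=\mathcal F$. By the energy inequality, at all times

$$
\int(\Xi_t^2+\Xi_x^2+\mathcal V\Xi^2)\,dx\le\varepsilon^2,\qquad \varepsilon=\int\|\mathcal F\|_{L^2}dt\le CT^{-1/2}.
$$

As $\mathcal V>0$, it follows that $|\Xi|\le C\varepsilon(1+x)^{1/2}$ for $x\ge0$.

For $x\le0$ we have $4\Xi_{uv}=-\mathcal V\Xi$, and $\Xi=0$ for $v$ sufficiently negative. The energy flux through an outgoing ray gives $\int\mathcal V\Xi^2dv\le2\varepsilon^2$ there. Since $\mathcal V\le Ce^x$, the Schwarz inequality yields $|\Xi_u|\le C\varepsilon e^{x/2}$. Integrating along ingoing rays from $x=0$, we obtain

$$
\sup_{x\le0}|\Psi_{T'}-\Psi_T|\le CT^{-1/2}, \tag{21}
$$

the horizon included.

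By (21) and (18), the horizon values $\Psi_T^\pm(0,V)$ converge to continuous functions $h^\pm(V)$. The convergence of $\Psi^-_T(0,V)$ is uniform down to $V=0$, so $h^-(0)=0$.

Each $\Psi_T^-$ vanishes for small $V$, and so solves (11) with $V_1=0$ and $g=0$. Hence $\Psi_T^-$ converges to a solution $\Psi^-$ **holomorphic for $U\in\Omega_{1/V}$**. For $V<1$, $\Psi_T^+$ converges to $\Psi^+=\Psi^-+J$. For $V\ge1$ it converges by (11) on real rectangles.

The limit is the retarded field of the particle. By (19) and (20), its energy off the world line tends to zero as $t\to-\infty$, which expresses the initial condition of [5]. It is the only such solution, since the difference of two would be a free wave of zero energy.

### 3.4 The complex world line

It remains to continue $J$ to complex $U$. In the strip $|\operatorname{Im}x|<\pi$, the functions $r=1+W_0(e^{x-1})$ and $w=(E^2-1+1/r)^{1/2}$ are holomorphic and have positive real parts. The trajectory $t_p(x)$, with $t_p'=-E/w$, therefore extends to the strip. So do $u_p=t_p-x$ and $v_p=t_p+x$.

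Let $\operatorname{Im}x\le0$. Then $\operatorname{Im}r\le0$ and $\operatorname{Im}w\ge0$, so $v_p'=1-E/w$ has non-negative imaginary part. As $\operatorname{Re}x\to-\infty$ we have $v_p'=O(e^x)$, and $v_p$ tends to the real number $2\ln V_c$. Integration along a horizontal line gives

$$
0\le\operatorname{Im}v_p\le\operatorname{Im}u_p,\qquad \operatorname{Im}u_p\ge2|\operatorname{Im}x| . \tag{22}
$$

The conjugate statements hold for $\operatorname{Im}x\ge0$.

Since $\operatorname{Re}u_p'<-1$ on a convex domain, $|u_p(x_1)-u_p(x_2)|\ge|x_1-x_2|$. Thus $u_p$ is injective and has open image.

Suppose $u_p(x_n)$ converges to a point with $|\operatorname{Im}u|<2\pi$. Then $x_n$ is a Cauchy sequence, and by (22) its limit lies inside the strip. The image is thus both open and closed in $|\operatorname{Im}u|<2\pi$, and contains all of that set. Hence the world line is a holomorphic function of $u$ there.

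For small $\delta>0$, let $\Sigma$ be the strip of points with imaginary part between $-\delta$ and $2\pi-\delta$. If $u,v\in\Sigma$, then $x=(v-u)/2$ has $|\operatorname{Im}x|<\pi$. The equation $4\Psi_{uv}+\mathcal V\Psi=0$ therefore has a holomorphic coefficient on $\Sigma^2$, and $R$ is holomorphic on $\Sigma^4$.

Fix $V<V_c$ and write $d\tau=(E-w)\,du'$ in (18). For $0\le\operatorname{Im}u<2\pi-\delta$, integrate along a straight path in $u'$. By (22), all four arguments of $R$ stay in $\Sigma$. Letting $\delta\to0$ and using complex conjugation, we find that $J$ is holomorphic for $|\operatorname{Im}u|<2\pi$, that is, for $U\in\mathbb C\setminus[0,\infty)$.

But $J$ is also real analytic for all $U<1$. By the identity theorem the two extensions agree, so $J$ is holomorphic on $\Omega_1$.

For any $V>0$, choose $V_1<\min(V,V_c)$ and apply (11) with $h=h^+$ and $g=\Psi^-(\cdot,V_1)+J(\cdot,V_1)$. This shows that $\Psi^+$ is **holomorphic for $U\in\Omega_{\rho^+}$**.

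### 3.5 The solution

Sections 3.1–3.4 prove the following.

**(I)** *For $l\ge2$ and $E\ge1$, the retarded solution of (1) equals $\Psi^+$ on the outer side of the world line and $\Psi^-$ on the inner side, where*

$$
\Psi^\pm(U,V)=\sum_{n=0}^\infty a_n^\pm(V)\left(\frac{1-\sqrt{1-U/\rho^\pm}}{1+\sqrt{1-U/\rho^\pm}}\right)^{\!n}. \tag{23}
$$

*Each series converges geometrically for all $U<\rho^\pm$. This range covers the corresponding side of the world line, in the exterior, on the horizon and in the interior.*

The coefficients contain no free data. They are obtained as follows.

1. The functions $c_0^\pm=h^\pm$ are the limits of (16) and (17) at $U=0$. Each is a single integral along the world line, with $R$ given by (15) and (14).
2. The higher $c_n^\pm$ follow from (12), with $c_n^-(0)=0$.
3. The constants $c_n^+(V_c)$ follow from the jump condition $\sum_n(c_n^+-c_n^-)(V_p)\,U_p^n=2KEb$, expanded in powers of $U_p$. At order $n$, the constant $c_n^+(V_c)$ appears with coefficient 1, and everything else is already known.
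4. The $a_n^\pm$ are the finite sums (14).

The convergence is slow far from the black hole, since $1-|z|\simeq2(\rho/|U|)^{1/2}$ for large $|U|$. Null infinity itself is not covered.

The functions $\Psi^\pm$ are also analytic in $V$. To see this, fix $v_1$, and take $v$ near $v_1$ and $u\le u_1$, with $u_1$ very negative. This region is on the outer side of the world line, and Sect. 3.3 gives $|\Psi_T|\le C|u|^{1/2}$ there, uniformly in $T$. Each $\Psi_T$ vanishes for $u$ sufficiently negative, so by dominated convergence

$$
\Psi^+(u,v)=\Psi^+(u,v_1)-\frac14\int_{v_1}^v dv'\int_{-\infty}^u du'\,\mathcal V\,\Psi^+ .
$$

The bound $\mathcal V=O(u^{-2})$ holds also for complex $v$ near $v_1$. For $|u_1|$ large this equation is a contraction in the norm $\sup|u|^{-1/2}|\Psi|$, and its solution is holomorphic in $v$. The characteristic problem with data on $u=u_1$ and $v=v_1$ then makes $\Psi^+$ real analytic in $(U,V)$ on its whole domain. The same follows for $\Psi^-$ from $\Psi^-=\Psi^+-J$.

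### 3.6 The radius of convergence

Put $Y=J-2KEb$, where $b$ is now evaluated at the field point. By (7) and (8),

$$
Y_{UV}=-qY-\sigma,\qquad \sigma=\frac{2k\lambda Ee^{-r}}{rD^2}>0 . \tag{24}
$$

By (6), $Y=0$ and $Y_x=-kE/D$ on the world line, and by analyticity this holds inside the horizon too. With (9), it gives $Y_U=k/(2D\,dU_p/d\tau)$ there.

Fix $V<1$ and take $U_p(\tau_V)<U<1$. Integration of (24) from the world line gives

$$
Y_U=\frac{k}{2D\,dU_p/d\tau}\bigg|_{\tau_U}+\int_V^{V_p(\tau_U)}(qY+\sigma)\,dV',\qquad Y=\int_{U_p(\tau_V)}^UY_U\,dU' . \tag{25}
$$

Since $q>0$, every term in the Picard solution of (25) is non-negative. Hence $Y_U$ is at least equal to the first term. By (9), $dU_p/d\tau\simeq\frac12r^{1/2}\to0$ as $U\to1$, and so $Y_U\to+\infty$.

On the other hand, $b$ and $\Psi^-$ are holomorphic at $U=1$ when $V<1$. Therefore $\partial_U\Psi^+\to+\infty$ as $U\to1$, and the radius of $\sum c_n^+U^n$ is exactly 1.

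For $V>1$ the radius is at least $1/V$. Near any such $V$, the $c_n^+$ are holomorphic and bounded by $C^{n+1}$. The functions $n^{-1}\ln|c_n^+|$ are thus subharmonic and uniformly bounded above. By the Brelot–Cartan theorem [23], their upper limit equals its upper semicontinuous regularisation outside a polar set, hence for almost all real $V$.

Suppose that at one of these $V$ the radius exceeds $1/V$. By Hartogs' lemma the series then converges uniformly in a complex neighbourhood of the point $(1/V,V)$. As $\Psi^+\not\equiv0$, we may write $\Psi^+=s^p\phi$ there, with $s=1-UV$, $p\ge0$ an integer, and $\phi$ not identically zero on $s=0$. But $q\simeq1/(4s^2)$, so $L\Psi^+=0$ requires $p(p-1)+\frac14=0$. No integer satisfies this equation. We have proved:

**(II)** *The Frobenius series $\sum c_n^+(V)U^n$ has radius of convergence exactly $\min(1,1/V)$, for every $V<1$ and almost every $V>1$.*

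The untransformed series therefore fails in part of the exterior, and the change of variable (13) cannot be dispensed with. For $V<1$, the obstruction is the null ray $U=1$ through the event where the particle meets the singularity.

## 4 The radiated energy

The function $\Phi=\Psi-2KEb\,\theta(r-r_p)$ differs from $\Psi$ by a constant at null infinity. By (6) and (7),

$$
\mathcal L\Phi=-\frac{kf}{wD}\,\delta(t-t_p(x))+\frac{2k\lambda Ef}{D^2}\,\theta(t-t_p(x)).
$$

Its Fourier transform is the classical frequency domain source [2, 4].

For $\omega>0$, let $\psi$ solve $\psi''=(\mathcal V-\omega^2)\psi$, with $\psi\simeq e^{-i\omega x}$ at the horizon. Let $A_{\rm in}$ be the coefficient of $e^{-i\omega x}$ at infinity, and define

$$
I(\omega)=\int_{-\infty}^\infty\psi\,e^{i\omega t_p}f\left(\frac1{wD}-\frac{2i\lambda E}{\omega D^2}\right)dx . \tag{26}
$$

The outgoing amplitude has modulus $k|I|/(2\omega|A_{\rm in}|)$, and the radiated energy is $\frac1{64\pi}\frac{(l+2)!}{(l-2)!}\int\dot\Psi^2du$ [9]. This gives the standard spectrum

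$$
\frac{d\mathcal E_l}{d\omega}=\frac{(2l+1)\,m^2}{16\pi}\,\frac{(l+2)!}{(l-2)!}\,\frac{|I|^2}{|A_{\rm in}|^2}. \tag{27}
$$

Write $\psi=e^{-i\omega x}F$. Then

$$
F(x)=1+\int_{-\infty}^x\frac{e^{2i\omega(x-x')}-1}{2i\omega}\,\mathcal V(x')F(x')\,dx' . \tag{28}
$$

Integrating along horizontal lines, we see that $F$ is holomorphic in $|\operatorname{Im}x|<\pi$, with $|F|\le\exp(\omega^{-1}\int|\mathcal V||dx'|)$. On the real axis, (28) gives $A_{\rm in}=1+O(1/\omega)$.

Put $\alpha=w/D$. Since $t_p'^2-1=f/w^2$ and $\alpha t_p'=-E/D$,

$$
\big[e^{i\omega t_p}\alpha(\psi'-i\omega t_p'\psi)\big]'=e^{i\omega t_p}\Big[\alpha'\psi'+\alpha\mathcal V\psi-\frac{i\omega\lambda Ef}{D^2}\psi+\frac{\omega^2f}{wD}\psi\Big].
$$

The bracket on the left vanishes at both ends of the real axis. Hence

$$
I=-\frac1{\omega^2}\int e^{i\omega t_p}\Big(\alpha'\psi'+\alpha\mathcal V\psi+\frac{i\omega\lambda Ef}{D^2}\psi\Big)dx . \tag{29}
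$$

This integral converges absolutely. The integrand is holomorphic and decays at both ends of the strip, so we may move the contour to the line $\Gamma$ given by $\operatorname{Im}x=-\pi+1/\omega$.

Let $\zeta=x+i\pi$. In the closed lower half of the strip, $r$ vanishes only at $\zeta=0$. Near that point $\zeta=r+\ln(1-r)$, so that

$$
r\simeq(-2\zeta)^{1/2},\qquad \mathcal V\simeq-\frac1{4\zeta^2},\qquad \alpha\simeq\frac23(-2\zeta)^{-1/4},\qquad u_p=2\pi i-\zeta+O(|\zeta|^{5/4}),
$$

with $-\pi\le\arg(-\zeta)\le0$. The last relation uses $v_p=0$ at $r=0$. Together with the decay at both ends, this gives the following bounds on the whole of $\Gamma$:

$$
|\mathcal V|\le C|\zeta|^{-2},\qquad|\alpha'|\le C|\zeta|^{-5/4},\qquad|\alpha\mathcal V|\le C|\zeta|^{-9/4},\qquad\int_\Gamma|f/D^2|\,|dx|\le C .
$$

In particular $\int_\Gamma|\mathcal V||dx|\le C\omega$. By (28), $F$ and $F'/\omega$ are then bounded on $\Gamma$, uniformly for $\omega\ge1$.

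By (22), $|e^{i\omega u_p}|\le e^{2-2\pi\omega}$ on $\Gamma$. Thus $e^{2\pi\omega+i\omega t_p}\psi$ and $e^{2\pi\omega+i\omega t_p}\psi'/\omega$ are uniformly bounded. The third term of (29) consequently contributes only $O(\omega^{-1}e^{-2\pi\omega})$.

In the other two terms put $y=\omega\zeta$, so that $\operatorname{Im}y=1$. By dominated convergence in the Picard series of (28), the two bounded functions above tend pointwise to $\psi_0(y)$ and $\psi_0'(y)$. Here $\psi_0$ solves $\psi_0''+(1+1/4y^2)\psi_0=0$, with $\psi_0\simeq e^{-iy}$ as $\operatorname{Re}y\to-\infty$. Explicitly,

$$
\psi_0=(\pi X/2)^{1/2}e^{i\pi/4}H_0^{(1)}(X),\qquad X=-y,\quad-\pi<\arg X<0 .
$$

The rescaled integrand of (29) is dominated by $C|y|^{-5/4}$. With $\alpha_0=\frac23(2X)^{-1/4}$, we obtain

$$
\lim_{\omega\to\infty}\omega^{3/4}e^{2\pi\omega}I=-\int\Big(\alpha_0'\psi_0'-\frac{\alpha_0\psi_0}{4y^2}\Big)dy=-\int\alpha_0\psi_0\,dy . \tag{30}
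$$

The last step is an integration by parts.

We now bring the contour down to the real axis and use [24]

$$
H_0^{(1)}(se^{-i\pi})=2H_0^{(1)}(s)+H_0^{(2)}(s),\qquad\int_0^\infty s^{1/4}H_0^{(1,2)}(s)\,ds=Be^{\pm i\pi/8},
$$

where $B=2^{1/4}\Gamma(5/8)^2/\pi$. The two half lines together give

$$
\int X^{1/4}H_0^{(1)}(X)\,dy=B\big[e^{i\pi/8}+e^{-i\pi/4}(2e^{i\pi/8}+e^{-i\pi/8})\big]=(2+\sqrt2)Be^{-i\pi/8}.
$$

By the reflection formula, $(2+\sqrt2)\Gamma(5/8)^2=4\pi^2/\Gamma(3/8)^2$. The limit (30) is therefore

$$
-\frac{4\sqrt2\,\pi^{3/2}}{3\,\Gamma(3/8)^2}\,e^{i\pi/8}.
$$

Inserting this in (27) and restoring $M$, we conclude:

**(III)** *For fixed $l\ge2$ and $E\ge1$, as $\omega\to\infty$,*

$$
\boxed{\ \frac{d\mathcal E_l}{d\omega}=\frac{2\pi^2(2l+1)}{9\,\Gamma(3/8)^4}\,\frac{(l+2)!}{(l-2)!}\;\frac{m^2\,e^{-8\pi M\omega}}{(2M\omega)^{3/2}}\,\big(1+o(1)\big).\ } \tag{31}
$$

The exponential is the Boltzmann factor at the Hawking temperature, although the calculation is entirely classical. The coefficient comes from the neighbourhood of $r=0$, where $E$ drops out at leading order.

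Eq. (31) gives the exact limiting values of all three parameters in a law of the form fitted in [19]. The limit is not uniform in $l$ or $E$, so it need not describe fits at moderate frequency, nor the spectrum summed over multipoles.

## 5 Acknowledgements

The problem, and the proposal to expand at the horizon, are due to Spallicci [5]. The complex Riemann function is Vekua's tool [22], and the map (13) is a classical device for summing power series. The idea that the singularity governs complex time behaviour and high frequency tails comes from holography [25, 26], and was brought to this setting in [17, 18]. The Bessel approximation at $r=0$ is borrowed from Motl and Neitzke [27].
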